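# Sharp flatness estimates for almost uniform measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pigati proved that a measure with a flat blow-down, whose Gaussian densities are $1+O(R^{-2})$ at large scales $R$, lies within a controlled distance of a plane. We prove an estimate that holds at every point and scale and needs no rate of decay: the deviation from a plane is bounded by the square root of the Gaussian density defect. At large scales this contains Pigati's theorem and gives optimal bounds for all slower power rates. At small scales it shows that a density ratio $1+O(r^\alpha)$, $0<\alpha<2$, forces the support to be $C^{1,\alpha/2}$ near flat points. This is the optimal exponent in the regularity theorem of David–Kenig–Toro and Preiss–Tolsa–Toro. We also find the sharp Dini condition for $C^1$ regularity and show that the endpoint $\alpha=2$ fails.

## 1. Introduction

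Let $1\le m<n$, and let $\mu\ne0$ be a Radon measure on $\mathbb R^n$ with support $\Sigma$. Balls $B(x,r)$ are closed. A *plane* is an $m$-dimensional linear subspace $V$, with orthogonal projection $\pi_V$. Set
$$
\Theta(x,r)=\frac{\mu(B(x,r))}{\omega_mr^m},\qquad G_r(x)=(4\pi r^2)^{-m/2}\int e^{-|z-x|^2/4r^2}\,d\mu(z).
$$
The second quantity is an average of the first:
$$
G_r(x)=\int_0^\infty\Theta(x,\lambda r)\,c_m\lambda^{m+1}e^{-\lambda^2/4}\,d\lambda, \tag{1.1}
$$
where the weight has integral one. For $x\in\Sigma$ define
$$
\beta(x,r)=\min_V\max_{y\in\Sigma\cap B(x,r)}\frac{\operatorname{dist}(y-x,V)}r\le1,\qquad 
\varepsilon(r)=\sup_{s\ge r}\sup_{y\in\Sigma}|G_s(y)-1|,
$$
and let $V(x,r)$ be a minimizing plane.

The measure is *uniform* if $\Theta\equiv1$ on $\Sigma\times(0,\infty)$, and *flat* if it is $\mathcal H^m$ restricted to a translate of a plane. Write $S_{x,r}\mu=r^{-m}(z\mapsto(z-x)/r)_*\mu$. A *blow-down* is a weak limit of $S_{x,R_j}\mu$ with $R_j\to\infty$.

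### Known results

Preiss [Pr] proved that a uniform measure is flat if $m\le2$, or if its blow-down is sufficiently close to flat. For $m\ge3$ some flatness hypothesis is needed, because of the cone $\{x_4^2=x_1^2+x_2^2+x_3^2\}$ [KP]. Qualitative stability results appear in [KT, DKT]. The best quantitative results known to me are the following.

* **Large scales.** Pigati [Pi] proved that if $\mathcal H^m|_V$ is a blow-down of $\mu$, then
$$
w_V(\mu)^2\le C(m,n)\,\mathcal D(\mu), \tag{1.2}
$$
where $w_V(\mu)=\inf_{c\in V^\perp}\sup_{x\in\Sigma}|\pi_{V^\perp}x-c|$ and
$$
\mathcal D(\mu)=\limsup_{r\to\infty}r^2\sup_\Sigma|G_r-1|=\limsup_{r\to\infty}r^2\varepsilon(r).
$$
This gives no information unless $\varepsilon(r)=O(r^{-2})$. He also showed that $C(m,n)\ge8$ for $m\ge2$.

* **Small scales.** David, Kenig and Toro [DKT] (codimension one) and Preiss, Tolsa and Toro [PTT] (any codimension) considered measures with $|\Theta(x,r)-1|\le Cr^\alpha$ locally on $\Sigma$. They proved that near flat points $\Sigma$ is a $C^{1,\gamma}$ submanifold for *some* $\gamma(\alpha)>0$. Tejeda's anisotropic extension [Te] has a conclusion of the same form.

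### New results

For $0<\alpha\le2$ define
$$
\mathcal B_\alpha(x,r)=\sup_{s\ge r}\Big(\frac rs\Big)^\alpha\beta(x,s)^2,\qquad
\mathcal E_\alpha(x,r)=\sup_{y\in\Sigma,\ s\ge r}\Big(\frac r{s+|y-x|}\Big)^\alpha|G_s(y)-1|.
$$
Both are invariant under the rescalings $S_{x,r}$. We have $\mathcal E_2(x,r)\le\mathcal E_\alpha(x,r)\le\varepsilon(r)$, and $r^{-\alpha}\mathcal E_\alpha(x,r)$ is nonincreasing in $r$.

**Theorem 1 (local estimate).** Let $0<\alpha<2$. There are $\delta\in(0,1)$ and $C$, depending only on $n$ and $\alpha$, with the following property. Let $x\in\Sigma$ and $0<r\le R$. If $\mathcal B_\alpha(x,R)\le\delta$ and $\mathcal E_\alpha(x,s)\le\delta$ for all $s\in[r,R]$, then
$$
\mathcal B_\alpha(x,r)\le\max\Big\{\Big(\frac rR\Big)^\alpha\mathcal B_\alpha(x,R),\ C\,\mathcal E_\alpha(x,r)\Big\}. \tag{1.3}
$$

Nothing is assumed at scales below $r$, so $\mu$ may for example be atomic.

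**Theorem 2 (global estimate).** There are $\delta_0,C>0$, depending only on $n$, with the following property. Suppose that $\mu$ has a flat blow-down, or that $\liminf_{R\to\infty}\beta(x_0,R)<\delta_0$ for some $x_0\in\Sigma$, or that $m\le2$.

(a) For all $x\in\Sigma$ and $r>0$,
$$\beta(x,r)^2\le C\varepsilon(r).$$

(b) If $\int^\infty\sqrt{\varepsilon(s)}\,ds/s<\infty$, then $\mu$ has a unique blow-down $\mathcal H^m|_V$, and
$$
\operatorname{dist}(y-x,V)\le Cr\int_{r/2}^\infty\sqrt{\varepsilon(s)}\,\frac{ds}s\qquad(x,y\in\Sigma,\ |x-y|\le r).
$$
In particular, if $\varepsilon(r)=O(r^{-a})$ with $0<a\le2$, then $\operatorname{dist}(y,V)=O(|y|^{1-a/2})$ as $y\to\infty$ in $\Sigma$.

(c) If $\liminf_{r\to\infty}r^2\varepsilon(r)<\infty$, then $\mu$ has a unique blow-down $\mathcal H^m|_V$, and
$$w_V(\mu)^2\le C\liminf_{r\to\infty}r^2\varepsilon(r).$$

Part (c) is (1.2) with a weaker flatness hypothesis and with $\liminf$ in place of $\limsup$. It is the limit $r\to\infty$ of (a). We leave aside the elementary case $m=0$ of (1.2).

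For the next statement, a *modulus* is a nondecreasing $\varphi:(0,\infty)\to(0,\infty)$ such that $\varphi(0+)=0$ and $r^{-\alpha}\varphi(r)$ is nonincreasing for some $\alpha\in(0,2)$. A point $x\in\Sigma$ is *flat* if $\liminf_{r\to0}\beta(x,r)=0$.

**Theorem 3 (optimal regularity).** Let $\varphi$ be a modulus and $x_0\in\Sigma$ a flat point. Suppose that
$$
|\Theta(y,r)-1|\le\varphi(r)\quad\text{for all $y\in\Sigma$ near $x_0$ and all small $r$.} \tag{1.4}
$$
Then $\beta(x,r)^2\le C\varphi(r)$ for $x\in\Sigma$ near $x_0$ and small $r$.

If moreover $\Omega(r):=\int_0^r\sqrt{\varphi(s)}\,ds/s<\infty$, then near $x_0$ the set $\Sigma$ is an $m$-dimensional $C^1$ submanifold, its tangent plane has modulus of continuity $C\Omega$, and $\mu=\mathcal H^m|_\Sigma$. In particular, if $\varphi(r)=Cr^\alpha$ with $0<\alpha<2$, then $\Sigma$ is $C^{1,\alpha/2}$ near $x_0$.

Where (1.4) holds, $\mu$-almost every point is flat, and every point is flat if $m\le2$ (see Section 7). Section 8 shows that the exponents and the Dini condition in Theorem 3 are sharp, as are the power rates in Theorem 2. It also shows that $\alpha=2$ is not allowed when $m\ge2$, and that the constant in (1.2) cannot be dimension-free. As in [Pi], our constants come from compactness and are not explicit.

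### Method

We blow up at an almost extremal scale, in the spirit of Simon [Si]. From [Pi] we take the anisotropic rescaling and the resulting equation for a Young measure. The last part of Section 4 adapts his rigidity argument for bounded maps.

There are two new ingredients. The first is a Liouville theorem for all *subquadratic* solutions of the limit equation (Proposition 7). The second is a sampling lemma (Lemma 6), which transfers density bounds from the support to the whole plane with no information at small scales.

## 2. Compactness

**Lemma 4.** Let $\mu_j$ be Radon measures on $\mathbb R^d$, $d\ge m$, with $0\in\operatorname{spt}\mu_j$ and $\mu_j(B(0,s))\le Ks^N$ for $s\ge1$. Suppose that $G_s^{\mu_j}(y_j)\to1$ for every $s\in[1,2]$ and every bounded sequence $y_j\in\operatorname{spt}\mu_j$.

Then a subsequence converges weakly to a uniform measure $\nu$, and along it every limit of points $y_j\in\operatorname{spt}\mu_j$ lies in $\operatorname{spt}\nu$. If $\operatorname{spt}\nu\cap\{|z|<a\}$ lies in a plane $V$, then $\nu=\mathcal H^m|_V$ on $\{|z|<a\}$.

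*Proof.* The growth bound gives a weak limit $\nu$, with $G_s^{\mu_j}\to G_s^\nu$ locally uniformly. At a limit $y$ of support points, $G_s^\nu(y)=1$ for $s\in[1,2]$. By analyticity and uniqueness of Laplace transforms, $\nu(B(y,s))=\omega_ms^m$ for all $s$. Thus $y\in\operatorname{spt}\nu$. Every point of $\operatorname{spt}\nu$ is such a limit, so $\nu$ is uniform.

For the last claim, differentiation of measures gives $\nu\le\mathcal H^m|_V$ on $\{|z|<a\}$, and the two measures have the same mass there. ∎

The hypotheses hold whenever $0\in\operatorname{spt}\mu_j$ and $\mathcal E_2^{\mu_j}(0,1)\to0$, because $\mu(B(0,s))\le Cs^mG_s(0)$.

**Lemma 5.** There are $\delta_1,C>0$, depending only on $n$, such that the following hold if $x\in\Sigma$, $\mathcal E_2(x,r)\le\delta_1$ and $\beta(x,r)\le\delta_1$.

(a) Every point of $(x+V(x,r))\cap B(x,r/2)$ is within $r/(10m)$ of $\Sigma$.

(b) If $W$ is a plane and $\Sigma\cap B(x,r)$ lies within $br$ of $x+W$, then $\|\pi_W-\pi_{V(x,r)}\|\le Cb$.

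*Proof.* Normalize so that $x=0$, $r=1$ and $V=V(0,1)$ is a fixed plane. By Lemma 4, a sequence of counterexamples to (a) with $\delta_1\to0$ would subconverge to $\mathcal H^m|_V$ in the open unit ball, which is absurd.

For (b), let $e_i$ be an orthonormal basis of $V$. By (a) there are $y_i\in\Sigma$ with $|y_i-e_i/2|\le1/(10m)$. The linear map $e_i\mapsto2\pi_Vy_i$ is within $1/5$ of the identity of $V$. Since $\beta(0,1)\le b$, we have $\operatorname{dist}(\pi_Vy_i,W)\le2b$. Hence $\|\pi_{W^\perp}\pi_V\|\le Cb$. This norm equals $\|\pi_W-\pi_V\|$ because $\dim V=\dim W$. ∎

## 3. A sampling lemma

On $\mathbb R^m$ let $k_t(p)=(4\pi t)^{-m/2}e^{-|p|^2/4t}$, and let $P_t$ be convolution with $k_t$. For a measure $\rho$ on $\mathbb R^m$ we have $P_t\rho=G^\rho_{\sqrt t}$.

**Lemma 6.** Given $K\ge2$ and $N\ge1$, there are $T\ge2$ and $C$, depending only on $m,K,N$, with the following property. Let $\epsilon>0$, and let $\rho$ be a Radon measure on $\mathbb R^m$ with $0\in\operatorname{spt}\rho$ and $P_1\rho\le K$ everywhere. If
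$$
|P_t\rho(p)-1|\le\epsilon(1+|p|)^N\qquad(p\in\operatorname{spt}\rho,\ 1\le t\le T),
$$
then $|P_T\rho(p)-1|\le C\epsilon(1+|p|)^{2N}$ for all $p\in\mathbb R^m$.

*Proof.* Put $u_t=P_t\rho-1$. For $t\ge1$ we have $P_t\rho\le K$, so $|u_t|\le K$. We may therefore assume that $\epsilon$ is small in terms of $m,K,N$. Set $R=\epsilon^{-1/(2N)}$. Then
$$
|u_t(p)|\le\epsilon^{1/4}\qquad(p\in\operatorname{spt}\rho\cap B(0,3R),\ 1\le t\le2). \tag{3.1}
$$

Lemma 4 with $d=m$ provides $\eta=\eta(m,K)\in(0,1)$ with the following property.

(∗) Suppose that $0\in\operatorname{spt}\tilde\rho$, that $P_t\tilde\rho(0)\le K$ for $t\ge1$, and that $|P_t\tilde\rho-1|\le\eta$ on $\operatorname{spt}\tilde\rho\cap B(0,1/\eta)$ for $1\le t\le4$. Then $\operatorname{spt}\tilde\rho$ meets every open unit ball centered on the unit sphere.

Indeed, counterexamples with $\eta\to0$ would subconverge to Lebesgue measure.

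*Step 1: smaller scales.* We claim that for a suitable $C_1(m,K)$ and $\ell^2:=C_1/\log(1/\epsilon)$,
$$
|u_t(p)|\le\eta\qquad(p\in\operatorname{spt}\rho\cap B(0,3R),\ \ell^2\le t\le1). \tag{3.2}
$$
Fix such a $p$. By (3.1), $|u_1(p)|<\eta$. Suppose that $|u_t(p)|=\eta$ for some $t\in(0,1)$, and let $t_0$ be the largest such time. Then $P_t\rho(p)\le K$ for $t\ge t_0$. Since $k_t\le2^{m/2}k_{2t}$, we also have $P_t\rho(p)\le2^{m/2}K$ for $t\ge t_0/2$.

The function $z\mapsto P_z\rho(p)$ is holomorphic for $\operatorname{Re}z>0$. For $\operatorname{Re}z\ge t_0/2$ put $t=|z|^2/\operatorname{Re}z\ge t_0/2$. Then
$$
|P_z\rho(p)|\le(|z|/\operatorname{Re}z)^{m/2}P_t\rho(p)\le2^mK(|z|/t_0)^{m/2}.
$$
Thus $\Phi(z)=(t_0/z)^{m/2}(P_z\rho(p)-1)$ is bounded by $M=2^{m+1}K$ on this half-plane. By (3.1), $|\Phi|\le\epsilon^{1/4}$ on $[1,2]$.

Let $g$ be the harmonic measure of the slit in the fixed domain $\{\operatorname{Re}z>0\}\setminus[1,3/2]$. By positivity and Hopf's lemma, $g(x)\ge cx$ for $0<x\le1/2$, with an absolute $c>0$. The two-constants theorem, applied to $\Phi(\cdot+t_0/2)$ at the point $t_0/2$, gives
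$$
\eta=|\Phi(t_0)|\le M\epsilon^{ct_0/8}.
$$
So $t_0<\ell^2$ if $C_1>8c^{-1}\log(M/\eta)$. This proves (3.2).

*Step 2: holes.* We claim that $\operatorname{dist}(p,\operatorname{spt}\rho)\le\ell$ for $|p|\le R$. Otherwise let $p'$ be a support point nearest to $p$, so that $|p'|\le2R$. Some open ball of radius $\ell$ misses $\operatorname{spt}\rho$ and has $p'$ on its boundary. For small $\epsilon$ we have $4\ell^2\le1$ and $\ell/\eta\le R$. By (3.2), $\tilde\rho=S_{p',\ell}\rho$ then contradicts (∗).

*Step 3: iteration.* Let $w(p)=(1+|p|)^{2N}$ and $U(t)=\sup_{\mathbb R^m}|u_t|/w$, so that $U(t)\le K$ for $t\ge1$. For $0<\tau\le1$, the identity $\nabla u_{t+\tau}=\nabla k_\tau*u_t$ gives
$$
|\nabla u_{t+\tau}|\le C\tau^{-1/2}U(t)\,w.
$$
If $|p|\le R$, compare $u_{t+\tau}(p)$ with its value at a support point within distance $\ell$. If $|p|>R$, use $|u_{t+\tau}(p)|\le K\le K\epsilon w(p)$. We obtain
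$$
U(t+\tau)\le C_2\epsilon+C_2\ell\tau^{-1/2}U(t)\qquad(1\le t\le T-\tau),
$$
with $C_2=C_2(m,K,N)$.

Choose $\tau=(2C_2\ell)^2=C_3/\log(1/\epsilon)$, which is at most $1$ for small $\epsilon$. Set $T=2+2C_3$. Starting from time $T$, we can iterate backwards at least $2\log(1/\epsilon)$ times. Therefore
$$U(T)\le2C_2\epsilon+K\,2^{-2\log(1/\epsilon)}\le C\epsilon. \qquad∎$$

## 4. A Liouville theorem

**Proposition 7.** Let $h:\mathbb R^m\to\mathbb R^k$ be measurable, with $|h(p)|\le C(1+|p|)^{1+\gamma}$ for some $\gamma\in(0,1)$. Suppose that
$$
2P_s(h\cdot P_{t-s}h)(0)=P_s|h|^2(0)+\frac st\,P_t|h|^2(0)\qquad(0<s<t). \tag{4.1}
$$
Then $h$ agrees almost everywhere with a linear map.

The growth threshold is sharp, since $h(p)=|p|^2$ satisfies (4.1) on $\mathbb R^2$.

*Proof.* We work in $L^2$ of the standard Gaussian measure on $\mathbb R^m$. Let $f_t(x)=h(\sqrt{2t}\,x)$, and let $f_t=\sum_{j\ge0}f_t^{(j)}$ be its Hermite expansion by degree. Write
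$$
f_t^{(0)}=b_t,\qquad f_t^{(1)}(x)=\sqrt{2t}\,L_tx,\qquad N_t=\sum_{j\ge2}\|f_t^{(j)}\|^2.
$$
With the Hilbert–Schmidt product on matrices,
$$
H(t):=P_t|h|^2(0)=\|f_t\|^2=|b_t|^2+2t|L_t|^2+N_t.
$$
Put $\theta=\sqrt{s/t}$. Mehler's formula gives $(P_{t-s}h)(\sqrt{2s}\,x)=\sum_j\theta^jf_t^{(j)}(x)$. So (4.1) reads
$$
2\sum_j\theta^j\langle f_s^{(j)},f_t^{(j)}\rangle=H(s)+\theta^2H(t). \tag{4.2}
$$

We draw three consequences. First, the terms of degree one contribute $2s|L_s-L_t|^2$ to the right side minus the left side. Hence (4.2) is preserved when a linear map is subtracted from $h$.

Second, by (4.2),
$$
0\le\sum_j\|f_s^{(j)}-\theta^jf_t^{(j)}\|^2=\sum_j(\theta^{2j}-\theta^2)\|f_t^{(j)}\|^2.
$$
Dividing by $1-\theta^2$ and letting $s\uparrow t$, we get by monotone convergence
$$
N_t\le\sum_{j\ge2}(j-1)\|f_t^{(j)}\|^2\le|b_t|^2. \tag{4.3}
$$

Third, Cauchy–Schwarz applied to the terms $j\ge2$ of (4.2) gives
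$$
\Big|2b_s\cdot b_t+4s\langle L_s,L_t\rangle-\frac stH(t)-H(s)\Big|\le\frac{2s}t\sqrt{N_sN_t}. \tag{4.4}
$$
Since $\sqrt{N_t}=O(t^{(1+\gamma)/2})=o(t)$, the right side tends to $0$ as $t\to\infty$ with $s$ fixed.

*Step 1: $H(t)=O(t)$ as $t\to\infty$.* By (4.4), $H$ is a pointwise limit of functions of the form
$$
s\mapsto b_s\cdot v+s\langle L_s,A\rangle+cs,\qquad v\in\mathbb R^k,\ A\in\mathbb R^{k\times m},\ c\in\mathbb R.
$$
These functions form a finite-dimensional space, which is closed under pointwise limits. So $H$ itself has this form. Since $|b_s|$ and $\sqrt s\,|L_s|$ are at most $\sqrt{H(s)}$, we get $H(s)\le C\sqrt{sH(s)}+Cs$ for $s\ge1$. The claim follows.

*Step 2: reduction to bounded $H$.* By Step 1, $L_t$ and $H(t)/t$ stay bounded as $t\to\infty$. By (4.4), so does $b_s\cdot b_t$ for each fixed $s$. The space $E=\operatorname{span}\{b_s:s>0\}$ is spanned by finitely many $b_s$ and contains every $b_t$. Hence $b_t$ stays bounded, and by (4.3) so does $N_t$.

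Choose $t_i\to\infty$ with $b_{t_i}\to b\in E$ and $L_{t_i}\to L$. Subtracting $L$ from $h$, we may assume that $L=0$. Then $H(t_i)/t_i\to0$, and (4.4) yields
$$
H(s)=2b_s\cdot b\qquad\text{for all }s>0. \tag{4.5}
$$
In particular, $H(t)$ and $\Lambda_t:=\sqrt{2t}\,L_t$ stay bounded as $t\to\infty$. It remains to show that $b=0$.

*Step 3: $b_t\to b$ and $\Lambda_t\to0$.* Put $d_t=\sqrt t\,(b_t-b)\in E$. Substituting (4.5) into (4.4) gives, for fixed $s$,
$$
b_s\cdot d_t+\sqrt s\,\langle\Lambda_s,\Lambda_t\rangle=O(t^{-1/2}).
$$
As in Step 2, $d_t$ stays bounded, so $b_t\to b$.

Let $(d,\Lambda)$ be the limit of $(d_t,\Lambda_t)$ along some sequence $t_i'\to\infty$. Then $s^{-1/2}b_s\cdot d+\langle\Lambda_s,\Lambda\rangle=0$ for every $s$. Taking $s=t_i'\to\infty$ gives $|\Lambda|^2=0$. Hence $\Lambda_t\to0$.

*Step 4: $b=0$.* By (4.5) and Step 3, $H(t)\to2|b|^2$, and therefore $N_t\to|b|^2$. By (4.3),
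$$
\sum_{j\ge3}\|f_t^{(j)}\|^2\le|b_t|^2-N_t\to0.
$$
Thus $f_t=b+f_t^{(2)}+o(1)$ in $L^2$, and $\|f_t^{(2)}\|\to|b|$.

The dilation $f\mapsto f(\cdot/\sqrt2)$ is bounded on Gaussian $L^2$ and sends $f_t$ to $f_{t/2}$. It sends $f_t^{(2)}$ to $\frac12f_t^{(2)}$ plus a constant. Hence $f_{t/2}^{(2)}=\frac12f_t^{(2)}+o(1)$, which gives $|b|=|b|/2$. So $b=0$, and $H\equiv0$ by (4.5). ∎

## 5. Proof of Theorem 1

**Proposition 8.** Let $0<\gamma<1$. There are $\delta_2,C_0>0$, depending only on $n$ and $\gamma$, with the following property. Suppose that $x\in\Sigma$, $\beta(x,r)\le\delta_2$, and
$$
\beta(x,\lambda r)\le2\lambda^\gamma\beta(x,r)\quad\text{for all }\lambda\ge1.
$$
Then $\beta(x,r)^2\le C_0\,\mathcal E_2(x,r)$.

*Proof.* Suppose not. After rescaling, there are measures $\mu_j$ with $0\in\Sigma_j=\operatorname{spt}\mu_j$ and
$$
0<\beta_j:=\beta^{\mu_j}(0,1)\to0,\qquad\beta^{\mu_j}(0,s)\le2s^\gamma\beta_j\ \ (s\ge1),\qquad\mathcal E_2^{\mu_j}(0,1)=o(\beta_j^2).
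$$
Rotate so that $V(0,1)=\mathbb R^m\times\{0\}$, and write $z=(p,q)\in\mathbb R^m\times\mathbb R^{n-m}$. Set $R_j=\beta_j^{-1/4}$. Throughout, $j$ is large and constants do not depend on $j$.

*Step 1: height bound.* Uniformly for $1\le s\le2R_j$, both $\beta(0,s)$ and $\mathcal E_2(0,s)\le s^2\mathcal E_2(0,1)$ tend to zero. For these $s$, Lemma 5(b) gives $\|\pi_{V(0,2s)}-\pi_{V(0,s)}\|\le C\beta_js^\gamma$. Summing over dyadic $s$ yields $|q|\le C\beta_j(1+|z|)^{1+\gamma}$ on $\Sigma_j\cap B(0,R_j)$. Since $\beta_jR_j^2\to0$, it follows that
$$
|q|\le1\quad\text{and}\quad|q|\le C\beta_j(1+|p|)^{1+\gamma}\qquad\text{on }\Sigma_j\cap B(0,R_j). \tag{5.1}
$$

*Step 2: the projected measure.* Let $\rho_j$ and $\nu_j$ be the images of $\mu_j|_{B(0,R_j)}$ under $(p,q)\mapsto p$ and $(p,q)\mapsto(p,q/\beta_j)$, respectively.

For $y\in\Sigma_j\cap B(0,R_j)$ we have $G_1(y)\le2$, so $\mu_j(B(y,4))\le C(m)$. As $|q|\le1$, every unit ball has $\rho_j$-measure at most $C(m)$. Hence $P_1\rho_j\le K$ for some $K=K(m)\ge2$. Also $0\in\operatorname{spt}\rho_j$.

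Let $z=(p,\beta_jv)\in\Sigma_j\cap B(0,R_j/2)$, and let $t$ range over a bounded subset of $[1,\infty)$. Since $\mu_j(B(0,s))\le Cs^{m+2}$ for $s\ge1$, the exterior of $B(0,R_j)$ contributes $o(\beta_j^2)$ to $G_{\sqrt t}(z)$. Moreover, $G_{\sqrt t}(z)=1+o(\beta_j^2)(1+|p|)^2$. Therefore, uniformly in $z$ and $t$,
$$
\frac{P_t\rho_j(p)-1}{\beta_j^2}=\int k_t(p'-p)\,\frac{1-e^{-\beta_j^2|v'-v|^2/4t}}{\beta_j^2}\,d\nu_j(p',v')+o(1)(1+|p|)^2. \tag{5.2}
$$
By (5.1), the right side is $O((1+|p|)^4)$.

If instead $z\in\Sigma_j$ and $R_j/2<|z|\le R_j$, then $\beta_j^2(1+|p|)^8\ge2^{-8}$, while $|P_t\rho_j-1|\le K$. Thus
$$
|P_t\rho_j(p)-1|\le C\beta_j^2(1+|p|)^8\qquad\text{for all }p\in\operatorname{spt}\rho_j,
$$
with $C$ depending on the range of $t$. By Lemma 4, $\rho_j$ converges weakly to Lebesgue measure. By Lemma 6, with $T=T(m,K,8)$, the functions $a_j=\beta_j^{-2}(P_T\rho_j-1)$ satisfy $|a_j(p)|\le C(1+|p|)^{16}$ on all of $\mathbb R^m$.

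Pass to a subsequence along which $a_j\to a$ weakly-$*$ in $L^\infty_{\rm loc}$. For $t>T$ we then have
$$
\beta_j^{-2}(P_t\rho_j-1)=P_{t-T}a_j\to A_t:=P_{t-T}a
$$
locally uniformly, and $P_sA_t=A_{s+t}$.

*Step 3: the limit equation.* Along a further subsequence, $\nu_j\rightharpoonup\nu$. By (5.1), all these measures are carried by $\{|v|\le C(1+|p|)^{1+\gamma}\}$. So the first marginal of $\nu$ is Lebesgue measure, and $\nu=dp\otimes\kappa_p$ with probability measures $\kappa_p$.

Let $S$ be the set of subsequential limits of sequences $(p_j,v_j)$ with $(p_j,\beta_jv_j)\in\Sigma_j$. It contains $(0,0)$ and $\operatorname{spt}\nu$. The integrands in (5.2) converge locally uniformly. Their tails are uniformly small, by (5.1) and the bound on the $\rho_j$-measure of unit balls. Hence
$$
4tA_t(p)=\int k_t(p'-p)\,|v'-v|^2\,d\nu(p',v')\qquad((p,v)\in S,\ t>T). \tag{5.3}
$$

*Step 4: the limit is linear.* Set
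$$h(p)=\int v\,d\kappa_p,\qquad\sigma(p)=\int|v|^2d\kappa_p,\qquad H(t)=P_t\sigma(0).$$
At $(0,0)$, equation (5.3) says that $4tA_t(0)=H(t)$. Averaging (5.3) against $\kappa_p$ gives
$$
4\tau A_\tau=P_\tau\sigma+\sigma-2h\cdot P_\tau h\quad\text{a.e.}\qquad(\tau>T).
$$
Apply $P_s$, evaluate at $0$, and put $t=s+\tau$. The left side becomes $(\tau/t)H(t)$, so
$$
2P_s(h\cdot P_{t-s}h)(0)=H(s)+\frac stH(t) \tag{5.4}
$$
for $s>0$ and $t>s+T$. Since $h$ and $\sigma$ grow at most polynomially, both sides are real analytic in $t\in(s,\infty)$. Thus (5.4) holds for all $t>s$.

Letting $t\downarrow s$ gives $P_s|h|^2(0)=P_s\sigma(0)$. As $|h|^2\le\sigma$, we conclude that $\sigma=|h|^2$ and $\kappa_p=\delta_{h(p)}$ for almost every $p$. Now (5.4) is (4.1), and Proposition 7 gives $h(p)=Lp$ with $L$ linear.

*Step 5: contradiction.* Equation (5.3) now reads
$$4tA_t(p)=2t|L|^2+|v-Lp|^2\qquad\text{on }S.$$
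For every $p$, the point $(p,Lp)$ lies in $\operatorname{spt}\nu\subset S$. Hence $v=Lp$ for all $(p,v)\in S$.

By the definition of $\beta_j$, however, some $(p_j,\beta_jv_j)\in\Sigma_j\cap B(0,1)$ has distance at least $\beta_j$ from the plane $\{q=\beta_jLp\}$. Then $|v_j-Lp_j|\ge1$, and $(p_j,v_j)$ is bounded. A subsequential limit is a point of $S$ with $v\ne Lp$, a contradiction. ∎

**Proof of Theorem 1.** Apply Proposition 8 with $\gamma=\alpha/2$. We may assume that $\delta_2<1\le C_0$. Set $C=4C_0$ and $\delta=\delta_2^2/(4C)$. Drop $x$ from the notation, and let
$$
F(s)=s^{-\alpha}\mathcal B_\alpha(s)=\sup_{t\ge s}t^{-\alpha}\beta(t)^2<\infty.
$$

Suppose that $r'\in[r,R]$ and $\beta\le\delta_2$ on $[r',R]$. We show that (1.3) holds at $r'$. This is clear if $F(r')=F(R)$. Otherwise there is $s\in[r',R]$ with $s^{-\alpha}\beta(s)^2\ge F(r')/4$. For $\lambda\ge1$,
$$
\beta(\lambda s)^2\le(\lambda s)^\alpha F(r')\le4\lambda^\alpha\beta(s)^2.
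$$
So Proposition 8 applies at scale $s$, and
$$
F(r')\le4C_0\,s^{-\alpha}\mathcal E_\alpha(s)\le C\,(r')^{-\alpha}\mathcal E_\alpha(r').
$$
This proves (1.3) at $r'$.

It follows that $\beta(r')^2\le C\delta=\delta_2^2/4$. Since $s\beta(s)$ is nondecreasing, $\beta\le\delta_2$ on $[r'/2,R]$. Starting from $r'=R$, we reach $r'=r$ in finitely many steps. ∎

The monotonicity of $s\beta(x,s)$ and the bound $\beta\le1$ also give
$$
\mathcal B_\alpha(x,\theta R)\le\max\{\theta^{-2}\beta(x,R)^2,\ \theta^\alpha\}\qquad(0<\theta<1). \tag{5.5}
$$
So flatness at a single scale is enough to start Theorem 1.

## 6. Proof of Theorem 2

**(a)** Take $\delta$ from Theorem 1 with $\alpha=1$, and let $\delta_0=\delta^{3/2}$. Since $\beta\le1$, we may assume that $\varepsilon(r)\le\delta'$ for a small $\delta'(n)\le\delta$. We first check that in all three cases
$$
\liminf_{R\to\infty}\beta(x,R)<\delta_0. \tag{6.1}
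$$

* The left side does not depend on $x$, because $R\beta(x,R)\le(R+d)\beta(x_0,R+d)+d$ with $d=|x-x_0|$. This handles the second case.
* Suppose that $S_{x,R_j}\mu\rightharpoonup\mathcal H^m|_V$. Since $\mu(B(x,s))\le Cs^m$ for $s\ge r$, the Gaussian densities converge locally uniformly. So any limit $y$ of points of the rescaled supports satisfies $e^{-\operatorname{dist}(y,V)^2/4s^2}\ge1-\delta'$ for all $s>0$. Hence $y\in V$, and $\beta(x,R_j)\to0$.
* If $m\le2$, all uniform measures are flat [Pr]. By Lemma 4, $\mathcal E_2(x,R)\le\delta'$ then implies $\beta(x,R)\le\delta_0/2$, provided $\delta'$ is small.

By (6.1) and (5.5) with $\theta=\delta$, there are arbitrarily large $R$ with $\mathcal B_1(x,R)\le\delta$. Also $\mathcal E_1(x,s)\le\varepsilon(r)\le\delta$ for $s\ge r$. Theorem 1 gives $\beta(x,r)^2\le\max\{\delta r/R,\,C\varepsilon(r)\}$. Let $R\to\infty$.

For (b) and (c), note that $\varepsilon(r)\to0$ in both cases. If a plane $V$ satisfies $\operatorname{dist}(y,V)=o(|y|)$ as $y\to\infty$ in $\Sigma$, then Lemma 4 shows that $S_{x,R}\mu\rightharpoonup\mathcal H^m|_V$ as $R\to\infty$. In particular, there is at most one such plane.

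**(b)** Fix $x$ and $r$. If $\varepsilon(r)$ is small enough, then (a) and Lemma 5(b) give
$$
\|\pi_{V(x,2^{k+1}r)}-\pi_{V(x,2^kr)}\|\le C\sqrt{\varepsilon(2^kr)}\qquad(k\ge0).
$$
So these planes converge to a plane $V$, and $\operatorname{dist}(y,V)=o(|y|)$ on $\Sigma$. Thus $V$ does not depend on $x$ or $r$. For $y\in\Sigma\cap B(x,r)$,
$$
\operatorname{dist}(y-x,V)\le Cr\sum_{k\ge0}\sqrt{\varepsilon(2^kr)}\le Cr\int_{r/2}^\infty\sqrt{\varepsilon(s)}\,\frac{ds}s.
$$
If $\varepsilon(r)$ is not small, the integral is bounded below and the estimate is trivial.

**(c)** Let $D=\liminf r^2\varepsilon(r)$ and fix $x\in\Sigma$. Choose $r_j\to\infty$ such that $r_j^2\varepsilon(r_j)\to D$ and $V(x,r_j)$ converges to a plane $V$. By (a), $\operatorname{dist}(y-x,V)^2\le CD$ for all $y\in\Sigma$. ∎

## 7. Proof of Theorem 3

Here constants may depend on $\mu$, $x_0$ and $\varphi$. Let $\alpha$ be the exponent in the definition of the modulus.

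*Localization.* Choose $r_0$ so that (1.4) holds for $y\in\Sigma\cap B(x_0,2r_0)$ and $r\le r_0$. Replace $\mu$ by its restriction to $B(x_0,2r_0)$. Then $\Theta$ is bounded on $\Sigma\times(0,\infty)$. For $x\in\Sigma\cap B(x_0,r_0/2)$,
$$
|\Theta(y,s)-1|\le C\varphi(s+|y-x|)\qquad(y\in\Sigma,\ s>0).
$$
This follows from (1.4) if $s+|y-x|\le r_0/2$, and from boundedness otherwise. By (1.1) and $\varphi(\lambda s)\le(1+\lambda^2)\varphi(s)$, the same bound holds for $|G_s(y)-1|$. Hence
$$
\mathcal E_\alpha(x,r)\le C\varphi(r)\qquad(r>0). \tag{7.1}
$$

Flatness of $x_0$ has not been used yet. By (7.1) and Lemma 4, the limits of $S_{x,r}\mu$ as $r\to0$ are uniform, and $x$ is a flat point if one of them is flat. This holds for all $x$ if $m\le2$. It holds for $\mu$-almost all $x$ in general, because a measure with positive finite $m$-density almost everywhere is rectifiable [Pr]. This justifies the remark after Theorem 3.

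*Decay of $\beta$.* Take $\delta$ from Theorem 1 and $\theta=\delta^{1/\alpha}$. Choose $R\le r_0/2$ such that the right side of (7.1) is at most $\delta$ at $r=R$, and $4\beta(x_0,2R)\le\theta\sqrt\delta$.

For $x\in\Sigma\cap B(x_0,R)$ we have $\beta(x,R)\le4\beta(x_0,2R)$. So $\mathcal B_\alpha(x,\theta R)\le\delta$ by (5.5). Theorem 1 gives
$$
\beta(x,r)^2\le\max\{(r/\theta R)^\alpha,\ C\varphi(r)\}\le C\varphi(r)\qquad(r\le\theta R).
$$

*Tangent planes.* Assume that $\Omega<\infty$. Let $x,y\in\Sigma$ be near $x_0$, and let $r$ be small. Lemma 5(b) gives $\|\pi_{V(x,r)}-\pi_{V(x,r')}\|\le C\sqrt{\varphi(r)}$ for $r\le r'\le2r$. Thus $V(x,r)$ converges to a plane $T_x$ as $r\to0$, and $\|\pi_{V(x,r)}-\pi_{T_x}\|\le C\Omega(r)$.

For $r=|x-y|$, the set $\Sigma\cap B(y,r)$ lies within $4r\beta(x,2r)$ of $y+V(x,2r)$. Another application of Lemma 5(b) gives
$$
\|\pi_{T_x}-\pi_{T_y}\|\le C\Omega(|x-y|),\qquad\operatorname{dist}(y-x,T_x)\le C|x-y|\,\Omega(|x-y|). \tag{7.2}
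$$

*The support is a full graph.* Put $x_0=0$ and $\pi=\pi_{T_0}$. By (7.2), for small $r_1$ the set $\Sigma\cap B(0,r_1)$ is the graph of a $\frac1{10}$-Lipschitz map over a compact set $E\subset T_0$ containing $0$.

Suppose that $p\in T_0\setminus E$ and $|p|\le r_1/10$. Let $y$ be a point of the graph with $d:=|p-\pi y|=\operatorname{dist}(p,E)$. Lemma 5(a) at $(y,2d)$ gives $y'\in\Sigma$ within $d/5$ of $y+\pi_{V(y,2d)}(p-\pi y)$. Then $y'\in B(0,r_1)$, and for small $r_1$,
$$
|\pi y'-p|\le d/5+d\,\|\pi_{V(y,2d)}-\pi\|<d.
$$
This is a contradiction, so $E$ contains a neighborhood of $0$ in $T_0$.

By (7.2), the graph is $C^1$ with tangent planes $T_x$, and these have modulus of continuity $C\Omega$. Since $\mu$ has density one at every point of the graph, $\mu=\mathcal H^m|_\Sigma$ there. ∎

## 8. Sharpness

Taking the product with Lebesgue measure on $\mathbb R^l$ preserves (1.4), because the new density ratio is an average of old ones at smaller radii. So the examples in 8.3 and 8.4 extend to higher dimensions.

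### 8.1. The rates in Theorem 2

Let $0\le a<2$ and $0<\lambda\le1$. Let $\mu$ be the image of Lebesgue measure under $p\mapsto(p,\lambda|p|^{1-a/2})\in\mathbb R^{m+1}$. On $\Sigma$,
$$
0\le1-G_s\le\frac{\lambda^2}{4s^2}\int|p|^{2-a}k_{s^2}(p)\,dp\le C\lambda^2s^{-a}.
$$
Testing a plane on the points with $|p|=r/4$ gives $\beta(0,r)\ge\lambda r^{-a/2}/4$ for $r\ge4$. So the square root in (a) and the exponent $1-a/2$ in (b) are optimal.

### 8.2. The exponent $\alpha/2$

Inside $B(x,r)$, a $C^{1,\alpha/2}$ submanifold is a graph of slope $O(r^{\alpha/2})$ over its tangent plane at $x$. Its surface measure therefore satisfies $\Theta=1+O(r^\alpha)$. So for $0<\alpha<2$ and near a flat point, this density condition is *equivalent* to $\mu$ being the surface measure of a $C^{1,\alpha/2}$ submanifold.

### 8.3. The Dini condition

Let $\varphi$ be a modulus with $\int_0^1\sqrt{\varphi(s)}\,ds/s=\infty$. Put $a=\sqrt\varphi$ and $\psi(t)=\int_t^1a(s)\,ds/s$. For small $|t|$, consider the curve $\Gamma(t)=te^{i\psi(|t|)}$ in $\mathbb C$. It has no tangent at $0$.

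We have $\Gamma'(t)=(1-ia(|t|))e^{i\psi(|t|)}$. Since $0\le sa'(s)\le a(s)$, also $|\Gamma''(t)|\le Ca(|t|)/|t|$ almost everywhere. Let $I$ be an interval of length $r$, and let $t_I=\max_I|t|\ge r/2$. Then
$$
\int_I|\Gamma'-\Gamma'(t_I)|^2\le Ca(t_I)^2\int_I\log^2\frac{t_I}{|t|}\,dt\le Cr\,a(t_I)^2\Big(\frac r{t_I}\Big)^2\le Cr\varphi(r).
$$
Projecting onto the direction of $\Gamma'(t_I)$, we see that the chord of $\Gamma(I)$ is at least $1-C\varphi(r)$ times its length. Hence arclength on $\Gamma$ satisfies (1.4) with modulus $C\varphi$. The origin is a flat point because $m=1$, but $\Gamma$ is not $C^1$ there.

### 8.4. Failure at $\alpha=2$

Let $a(s)=\sqrt{\log(1/s)}$. Let $\mu$ be area measure on the graph of $h(p)=a(|p|)|p|^2$ over a small disc in $\mathbb R^2$. This surface is $C^1$ but not $C^{1,1}$ at $0$. We show that nevertheless $\Theta=1+O(r^2)$ uniformly near $0$.

Direct computation gives $D^2h(p)=2a(|p|)I+O(1/a(|p|))$. Fix small $p_0$ and $r$, and put $\varrho=|p_0|+2r$ and $A=a(\varrho)$. On $B(p_0,2r)$,
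$$
0\le a(|p|)-A\le\frac{\log(\varrho/|p|)}{2A}.
$$
The integral of $\log(\varrho/|p|)$ along any segment in this ball is $O(r)$. So on this ball
$$
Dh(p)-Dh(p_0)=2A(p-p_0)+O(r/A),\qquad|Dh|\le CA\varrho.
$$
Write the surface as the graph of $f$ over its tangent plane at $(p_0,h(p_0))$, with origin at that point. The change of coordinates adds errors $O(A\varrho\cdot Ar)=O(r/A)$. Hence for $|z|\le r$,
$$
Df(z)=2Az+O(r/A),\qquad f(z)=A|z|^2+O(r^2/A).
$$

In the direction $e^{i\vartheta}$, the graph leaves $B(0,r)$ at a radius $s$ with $s^2=r^2-f(re^{i\vartheta})^2+O(A^4r^6)$. So its area in that ball is
$$
\pi r^2+\frac12\int_{|z|\le r}|Df|^2-\frac12\int_0^{2\pi}f(re^{i\vartheta})^2\,d\vartheta+O(A^4r^6).
$$
Each of the two integral terms, with its factor $\frac12$, equals $\pi A^2r^4+O(r^4)$. Since $A^2r\le1$, the area is $\pi r^2+O(r^4)$.

Thus Theorem 3 fails for $\varphi(r)=Cr^2$ when $m\ge2$. So does Theorem 1 for $\alpha=2$, since Section 7 uses $\alpha<2$ only through Theorem 1.

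### 8.5. The constant grows with the dimension

Let $m\ge3$, and identify $\mathbb R^n$ with $\mathbb R^m\times\mathrm{Sym}_m(\mathbb R)$. Let $\mu$ be the image of $(1+(m-2)|p|^{-2})\,dp$ under $p\mapsto(p,\ p\otimes p/|p|^2)$. Its blow-down is flat, with $V=\mathbb R^m$. The variance of $e\otimes e$ for $e$ uniform on the unit sphere is $1-1/m$, so $w_V(\mu)^2\ge1-1/m$.

Every support point has the form $y=(p,e\otimes e)$ with $|e|=1$ and $p\in\mathbb Re$. Let $Y$ be Gaussian with mean $p$ and covariance $2tI$, and let $\vartheta$ be its angle with $e$. The expectation $\mathbb E|Y|^{-2}$ is largest at $p=0$, where it equals $1/(2(m-2)t)$. Hence, uniformly in $y$,
$$
G_{\sqrt t}(y)-1=(m-2)\,\mathbb E|Y|^{-2}-\frac1{2t}\,\mathbb E\sin^2\vartheta+O(t^{-2}).
$$
Gaussian integration by parts in the directions orthogonal to $e$ gives
$$
\frac1{2t}\,\mathbb E\sin^2\vartheta=\mathbb E\big[(m-1-2\sin^2\vartheta)|Y|^{-2}\big].
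$$
Thus $|G_{\sqrt t}(y)-1|\le\mathbb E|Y|^{-2}+O(t^{-2})$, and $\mathcal D(\mu)\le1/(2(m-2))$. The best constant in (1.2) therefore satisfies
$$
C(m,n)\ge\frac{2(m-1)(m-2)}m\qquad\text{for }n\ge m+\frac{m(m+1)}2.
$$
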